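# Stability of long periodic travelling waves near the orbit flip in a heteroclinic-cycle model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial Rock–Paper–Scissors model has periodic travelling waves made up of three unstable fronts. Hasan, Osinga, Postlethwaite and Rucklidge found numerically that such waves can be stable, and that their stability boundary ends where a curve of folds meets a heteroclinic orbit flip. We determine rigorously the critical spectrum of the long waves near this orbit flip. It is one exponentially small closed curve, and the sign of one integral along the front decides stability. The Eckhaus and fold curves both end where this integral changes sign. We obtain an explicit open parameter region of nonlinearly stable waves, and the asymptotic growth rates of the unstable ones. For small removal rate $\sigma$, stability changes at the replacement rate $\zeta=(13/45+o(1))\sigma^2$.

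*Keywords*: stability of travelling waves, pushed fronts, heteroclinic cycles, rock–paper–scissors

## 1 Introduction

Three populations that displace one another cyclically are commonly described by the May–Leonard equations [12]. With diffusion on the line [16], these read
$$
\begin{aligned}
a_t&=a(1-a-\beta b-\alpha c)+a_{xx},\\
b_t&=b(1-b-\beta c-\alpha a)+b_{xx},\\
c_t&=c(1-c-\beta a-\alpha b)+c_{xx},
\end{aligned}\tag{1}
$$
where $\alpha=1-\zeta$ and $\beta=1+\sigma+\zeta$. We take $\sigma>0$ and $0<\zeta<1$.

Postlethwaite and Rucklidge [14, 15] studied the periodic travelling waves (TWs) of (1) by continuation and an approximate Poincaré map. They found that long TWs end in a resonance, a Belyakov–Devaney-type bifurcation or an orbit flip. Hasan et al. [7] computed the spectra of these TWs. They observed that long TWs can be stable although each of their fronts is unstable. They also observed that the curve of Eckhaus instabilities ends at the point $c_1$ where a curve of folds meets the heteroclinic bifurcation. These findings are numerical, and no condition locating $c_1$ was given.

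In this paper, we prove a sharp stability criterion near the orbit flip. There, each front $(P,Q)$ is a pushed two-species front with speed $\gamma$, and the third species has an exponentially small density with profile $R$. We show that long TWs are stable if
$$
\mathcal K=\int_{\mathbb R}e^{\gamma z}R^2\,(\alpha P'+\beta Q')\,dz \tag{2}
$$
is positive, and unstable if it is negative or $-\infty$ (Theorem 2). The point $c_1$ on the orbit flip is therefore given by $\mathcal K=0$. We then verify all hypotheses and find the sign of $\mathcal K$ in several parameter regions (Theorem 3). No step relies on numerical computation.

Earlier studies showed that two unstable fronts can be glued into a stable pulse [13, 17, 18]. Small spectral curves of long TWs near a pulse were analysed by Gardner [4] and by Sandstede and Scheel [19]. Here every equilibrium on the cycle is unstable, and the decisive interaction passes through a species that is absent from the front. We use exponential weights [20] and matching in the spirit of Lin's method [11, 19]. The size of the resulting speed correction is familiar from pushed fronts with a cut-off [10].

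Section 2 constructs the TWs, and Section 3 determines their spectrum. Section 4 evaluates the criterion for different values of $\sigma$. Section 5 discusses the scope of the results.

## 2 Existence of periodic travelling waves

Put $U=(p,q,r)=(a,c,b)$, $z=x-\gamma t$ and $D=\partial_z^2+\gamma\partial_z$. We seek TWs of wavelength $L=3\ell$ that satisfy
$$
DU+U\circ(1-MU)=0,\qquad U(z+\ell)=\Pi U(z),\qquad 
M=\begin{pmatrix}1&\alpha&\beta\\ \beta&1&\alpha\\ \alpha&\beta&1\end{pmatrix}.\tag{3}
$$
Here $\circ$ is the componentwise product and $\Pi(p,q,r)=(r,p,q)$. Throughout, $C$ and $\theta$ denote positive constants that may change from line to line, and $z_\pm=\max(\pm z,0)$. The symbol $\tilde O$ allows an extra power of $1+|z|$ or $\ell$.

### 2.1 The pushed front

A *front* is a solution of
$$
DP+P(1-P-\alpha Q)=0,\qquad DQ+Q(1-Q-\beta P)=0\tag{4}
$$
with $P'<0<Q'$ that tends to $(1,0)$ at $-\infty$ and to $(0,1)$ at $+\infty$. Fronts exist precisely for $\gamma\ge\gamma_*$, where $\gamma_*\ge2\sqrt\zeta$ [9], and $\gamma_*$ is continuous in the parameters [22, 23]. The function $m=1-P-Q$ satisfies
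$$
Dm-(P+Q)m=-\sigma PQ,\tag{5}
$$
so $m>0$.

For $\gamma>2\sqrt\zeta$, let $\nu<\mu$ be the roots of $s^2-\gamma s+\zeta=0$. Define the contracting and radial rates $\kappa_c,\kappa_r>0$ by
$$
\kappa_c^2+\gamma\kappa_c=\sigma+\zeta,\qquad \kappa_r^2+\gamma\kappa_r=1,
$$
and put
$$
\eta=\gamma/2,\qquad\delta=\mu-\nu,\qquad\kappa=\min(\kappa_c,\kappa_r),\qquad d=\min(\delta,\kappa_r).
$$
Since $\gamma\mu=\mu^2+\zeta$, we have
$$
\mu<\kappa_c\iff2\mu^2<\sigma,\qquad \delta<\kappa_r\iff 2\mu^2<1+2\zeta.\tag{6}
$$

Every such front has $P\ge Ce^{-\mu z}$ for $z\ge0$, and
$$
Q\sim Ce^{\kappa_cz},\qquad 1-P\sim Ce^{\kappa z}\qquad(z\to-\infty),\tag{7}
$$
with an extra factor $|z|$ in $1-P$ if $\kappa_c=\kappa_r$; see [5, Appendix A].

The front of minimal speed is called *pushed* if $\gamma_*>2\sqrt\zeta$. It then decays at the faster rate [1], which is the orbit-flip condition. After a translation,
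$$
P=e^{-\mu z}+O(e^{-2\mu z}),\qquad 1-Q\sim Ce^{-\mu z}\qquad(z\to+\infty).\tag{8}
$$
These tail expansions, and those below, may be differentiated.

**Lemma 1.** *(a) A pushed front is unique up to translation and satisfies $2\mu^2<\sigma$.*

*(b) Suppose that $0<k\le\frac12$, $\alpha k>2\zeta$ and $\sigma\ge(1+\zeta)k+k^2$. Then the minimal front is pushed and $2\mu^2>\alpha k$.*

*Proof.* We use the sliding method [3], with logistic comparison functions as in [2, 6]. Consider pairs with values in $[0,1]^2$ and the limits of a front. Such a pair is a *supersolution* if the left sides of (4) are $\le0$ and $\ge0$, respectively, as distributions. It is a *subsolution* if the reverse holds.

Let $\gamma>2\sqrt\zeta$. Let $(p_1,q_1)$ be a positive subsolution with $p_1,\,1-q_1=o(e^{-\eta z})$ at $+\infty$, and let $(p_2,q_2)$ be a supersolution. Then $w=(p_2-p_1,\,q_1-q_2)$ satisfies
$$
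\begin{aligned}
Dw_1+(1-p_1-p_2-\alpha q_2)w_1+\alpha p_1w_2&\le0,\\ 
Dw_2+(1-q_1-q_2-\beta p_2)w_2+\beta q_1w_1&\le0.
\end{aligned}
$$
We claim that if $w\ge0$ for some translate of the supersolution, then the two pairs are translates of each other.

Take the leftmost such translate. By the strong maximum principle, $w\equiv0$ or $w>0$. In the second case, a small further shift keeps $w>0$ on a large compact interval. On the remaining left and right half-lines, $(1,1)$ and $e^{-\eta z}(1,2\beta)$, respectively, satisfy the inequalities strictly and dominate the negative part of $w$ at infinity. So $w\ge0$ there too, which is a contradiction. This proves the claim. Uniqueness follows, because two pushed fronts can be ordered by (7) and (8).

For $\alpha k>2\zeta$, take the speed at which $2\mu^2=\alpha k$. Put $\varphi=(1+e^{\mu z})^{-1}$ and $g=(1-\varphi)(1-k\varphi)$. Since $D\varphi=-\varphi(1-\varphi)(\zeta+\alpha k\varphi)$, the pair $(\varphi,g)$ solves the first equation of (4). For the second,
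$$
\frac{Dg+g(1-g-\beta\varphi)}{\varphi(1-\varphi)}=k(1-\varphi)\big[2\zeta+(3\alpha-1)k\varphi\big]-(\sigma-\alpha k)(1-k\varphi).\tag{9}
$$

(a) Suppose that the pushed front has $2\mu^2\ge\sigma$, and take $k=2\mu^2/\alpha$. The square bracket is positive for $0\le k\varphi\le1$. Hence $(\varphi,\max(g,0))$ is a supersolution but not a solution. Since $\kappa_c\le\mu$, we have $Q/(1-Q)\ge Ce^{\mu z}$, so $1-\varphi\le Q$ after a shift. This orders the two pairs and contradicts the claim.

(b) Now (9) is less than $(1-k\varphi)\,(2k\zeta+k^2+\alpha k-\sigma)\le0$. Hence $(\varphi,g)$ is a subsolution but not a solution. Suppose that a front exists at this speed. Since $\alpha k+\zeta<\min(1,\sigma+\zeta)$, we have $\kappa>\mu$, so $1-P\le g$ after a shift. This again contradicts the claim, so the speed is less than $\gamma_*$. ∎

### 2.2 Linearization about the front

From now on $\gamma=\gamma_*$, and we assume:

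**(H1)** The minimal front is pushed.

Lemma 1 and (6) give $d\le\delta<\mu<\kappa_c$. Let $\mathcal L_F$ be the linearization of (4).

We use the following result [21, Chapter 4, Theorem 5.1]. Consider an irreducible cooperative operator on the line whose limiting zeroth-order matrices are stable, and which has a positive decaying kernel element. Up to multiples, this is its only decaying eigenfunction with $\operatorname{Re}\lambda\ge0$. Moreover, the adjoint has a positive decaying kernel element.

This applies to $\mathcal L_F$ and its kernel element $-(P',Q')$. We change the sign of the second component and divide the first by a smooth version of $e^{-\eta z_+}$. With $D^*=\partial_z^2-\gamma\partial_z$, we obtain $\psi_p>0>\psi_q$ such that
$$
D^*\psi_p+(1-2P-\alpha Q)\psi_p=\beta Q\psi_q,\qquad D^*\psi_q+(1-2Q-\beta P)\psi_q=\alpha P\psi_p,
$$
and such that $e^{-\eta z_+}\psi_p$ and $\psi_q$ decay.

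For large $z$, the function $e^{-\gamma z}\psi_p'$ decreases to zero, so $\psi_p$ increases. Its $e^{\nu z}$-mode is therefore present. After normalization, variation of constants gives
$$
\psi_p=e^{\nu z}+\tilde O(e^{-dz}),\quad \psi_q=\tilde O(e^{-dz})\quad(z\to+\infty),\qquad \psi=O(e^{\gamma z})\quad(z\to-\infty).\tag{10}
$$
If $\delta>\kappa_r$, then $\psi_q\sim-Ce^{-\kappa_rz}$. The coefficient is nonzero because $-\psi_q$ is a positive supersolution of its homogeneous equation. If $\delta=\kappa_r$, then $\psi_q\sim-Cze^{-\kappa_rz}$. We put
$$
N=-\int_{\mathbb R}(\psi_pP'+\psi_qQ')\,dz>0 .
$$

The third species is governed by $T=D+G$, where $G=1-\alpha P-\beta Q$. This operator is self-adjoint in $L^2(e^{\gamma z}dz)$, with essential spectrum $(-\infty,-\delta^2/4]$. We assume:

**(H2)** The spectrum of $T$ is negative.

Apart from the borderline case of a zero eigenvalue, (H2) is necessary for positive TWs to converge to the front with speeds tending to $\gamma$. Indeed, by Harnack's inequality, $r/r(0)$ would have a positive limit that solves $Tr=0$, and this forces $T\le0$.

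Let $R$ be the solution of $TR=0$ that decays at $+\infty$. By (H2), it has no zero and is not an eigenfunction. We can therefore normalize it so that
$$
R=e^{-\mu z}\big(1+\tilde O(e^{dz})\big)\quad(z\to-\infty),\qquad R=O(e^{-(\gamma+\kappa_c)z})\quad(z\to+\infty).\tag{11}
$$
This defines $\mathcal K$ in (2). By (7), $\mathcal K$ is finite if $\delta<\kappa_r$, and $\mathcal K=-\infty$ otherwise. In the finite case,
$$
\mathcal K=\delta\int_{\mathbb R}e^{\nu z}(\zeta-G)R\,dz.\tag{12}
$$
To see this, integrate the identities
$$
\big(e^{\gamma z}[(R'+\mu R)(R'+\nu R)+(G-\zeta)R^2]\big)'=e^{\gamma z}G'R^2,
$$
$$
\big(e^{\nu z}(R'+\mu R)\big)'=e^{\nu z}(\zeta-G)R,
$$
and use $e^{\mu z}(R'+\nu R)\to-\delta$ at $-\infty$.

### 2.3 Set-up on one third of a wavelength

On $I=[-\ell/2,\ell/2]$, define the weights
$$
(\omega_p,\omega_q,\omega_r)=\big(e^{-\eta z_+},\ e^{-\nu z_-},\ e^{-\eta\ell+\eta z_-+\mu z_+}\big).
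$$
They are at most $1$, and $\omega_r\le e^{-\nu\ell/2}$. They also satisfy $\omega(\ell/2)=\Pi\omega(-\ell/2)$.

Let $\|V\|_n$ be the supremum of $|V_i^{(j)}|/\omega_i$ over $I$, all components $i$ and all $j\le n$. For $\frac12\le|\rho|\le2$, define the jump
$$
[V]_\rho=(V,V')(\ell/2)-\rho\,(\Pi V,\Pi V')(-\ell/2),
$$
measured relative to $\omega(\ell/2)$. Put $E=(P',Q',0)$ and $\mathcal L_0=\mathcal L_F\oplus T$.

**Lemma 2.** *Suppose that $\mathcal L-\mathcal L_0\to0$ as $\ell\to\infty$, as an operator from $\|\cdot\|_2$ to $\|\cdot\|_0$. There is $\lambda_0>0$ such that the following hold for large $\ell$, uniformly in $\rho$.*

*(a) For $|\lambda|\le\lambda_0$, the problem*
$$
(\mathcal L-\lambda)W+\tau E=F,\qquad[W]_\rho=j,\qquad W_p(0)=0
$$
*has a unique solution $(W,\tau)$, and $\|W\|_2+|\tau|\le C(\|F\|_0+|j|)$.*

*(b) For any fixed bounded set of $\lambda$, there is $\theta>0$ such that $\mathcal LW=\lambda W$, $[W]_\rho=0$ has no nonzero solution with $\lambda$ in that set, $\operatorname{Re}\lambda\ge-\theta$ and $|\lambda|\ge\lambda_0$.*

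*Proof.* The problem in (a) is Fredholm of index zero, and the equation controls derivatives. It therefore suffices to exclude sequences with
$$
\ell\to\infty,\quad \|W\|_0+|\tau|=1,\quad F,j\to0,\quad \lambda\to\lambda_*,\quad\operatorname{Re}\lambda_*\ge0,
$$
in which either $\lambda_*=0$ and $W_p(0)=0$, or $\lambda_*\ne0$ and $\tau=0$. A correction supported near $\ell/2$ reduces to $j=0$.

Take a locally uniform limit. Its component $W_r$ solves $TW_r=\lambda_*W_r$. If we first multiply this component by $e^{\eta\ell}$, the limit is $O(e^{\eta z_-+\mu z_+})$. Since $\eta<\mu<\kappa_c$, it lies in $L^2(e^{\gamma z}dz)$, and it vanishes by (H2).

If $\lambda_*=0$, pairing the other two equations with $\psi$ gives $\tau=0$. Then $(W_p,W_q)$ is a multiple of $(P',Q')$, and it vanishes because $W_p(0)=0$. If $\lambda_*\neq0$, it vanishes by Section 2.2.

The norm of $W$ is thus attained at points with $|z|\to\infty$. Continue $W$ by $W(z+\ell)=\rho\Pi W(z)$, recentre at these points and rescale by the weight. The weighted couplings $P\omega_q/\omega_p$ and $Q\omega_p/\omega_q$ tend to zero. We obtain a nonzero solution of $Dw+c_0w=\lambda_*w$ on $\mathbb R$ that is bounded by the limiting weight. There are three cases.

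| $c_0$ | slopes of $\log\omega_i$ | interval free of real parts of spatial exponents |
|---|---|---|
| $\zeta$ | $-\eta$ | $(-\mu,-\nu)$ |
| $-1$ | $0$ | $(-\gamma-\kappa_r,\kappa_r)$ |
| $-\sigma-\zeta$ | $\nu,\ \mu$ | $(-\gamma-\kappa_c,\kappa_c)$ |

In each case the slopes lie inside the interval, so no such solution exists. ∎

Since $P\le C\omega_p$, $Q\le C\omega_q$ and $\omega_r\to0$, the lemma applies to the linearization of (3) about $(P,Q,0)$. It also applies about profiles that are $o(1)$-close in $\|\cdot\|_0$, with speeds tending to $\gamma$, because
$$
\|V\circ MW\|_0\le C\|V\|_0\sup|W|\le C\|V\|_0\|W\|_0.\tag{13}
$$

### 2.4 Construction of the waves

**Theorem 1.** *Assume (H1) and (H2). For all large $\ell$, problem (3) has a positive solution $U_\ell$ with speed $\gamma_\ell$, depending smoothly on $\ell$, such that*
$$
\sup_I|U_\ell-(P,Q,0)|+|\gamma_\ell-\gamma|=O(e^{-\theta\ell}).
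$$
*Up to translation, it is the only solution for which the left side is below a fixed small constant.*

*Proof.* Put $\varepsilon=e^{-d\ell/2}$, and call a quantity *negligible* if it is $O(\varepsilon e^{-\theta\ell})$. The following are negligible on $I$:
$$
e^{-d(\ell-|z|)-s|z|}\quad(s>0),\qquad e^{-s\ell/2}\quad(s>d).\tag{14}
$$
The second case includes $s=\mu$, $s=\gamma$ and $s=\kappa_c-\nu$.

Let $\chi$ be smooth, with $\chi=0$ for $z\le0$ and $\chi=1$ for $z\ge1$. Define
$$
U_0=(P,\ Q+Y,\ r_0),\qquad Y=\chi(z)\,(P(z-\ell)-1),\qquad r_0=e^{-\mu\ell}R.
$$
With $B=e^{-\delta(\ell-z_-)/2}$, we have
$$
Y=\tilde O(e^{-d(\ell-z)}),\qquad r_0=O(e^{-\mu(\ell-z_-)}),\qquad r_0/\omega_r=O(B).
$$
The residual of $U_0$ in (3) is
$$
\big(-P(\alpha Y+\beta r_0),\ \ (D-1)Y+(2-2Q-\beta P-Y)Y-\alpha(Q+Y)r_0,\ \ -r_0(r_0+\beta Y)\big).
$$
For $z\ge1$ we have $(D-1)Y=Y^2+\alpha(PQ)(z-\ell)$. By (14), the residual is negligible in $\|\cdot\|_0$.

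By (7), (8) and (11), the three components of $[U_0]_1$ have weighted sizes $\tilde O(\varepsilon e^{-\delta\ell/4})$, $O(e^{-\mu\ell/2})$ and $O(e^{-(\kappa_c-\nu)\ell/2})$. These are negligible too. Lemma 2(a) with $\tau=\gamma_\ell-\gamma$, estimate (13) and the contraction principle now give a solution for which
$$
\|U_\ell-U_0\|_2+|\gamma_\ell-\gamma|\ \text{ is negligible.}\tag{15}
$$

Translate any other nearby solution so that $p(0)=P(0)$. By (13), its difference $(W,\tau)$ from $(U_\ell,\gamma_\ell)$ satisfies
$$
\|W\|_2+|\tau|\le C(\sup|W|+|\tau|)\|W\|_2,
$$
so it vanishes. Smoothness in $\ell$ follows from the implicit function theorem.

It remains to prove positivity. Fix a large $z_0$. For large $\ell$, (15) gives $p>0$ on $[-\ell-z_0,z_0]$. On the rest of the period, $[z_0,2\ell-z_0]$, the function $p$ solves a scalar linear equation whose coefficients are uniformly close to those of $T$ translated by $\ell$. By (H2), this equation obeys the maximum principle, so $p>0$. The components $q$ and $r$ are translates of $p$. ∎

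## 3 Stability analysis of periodic travelling waves

Let $\mathcal L$ be the linearization about $U=U_\ell=(p,q,r)$, acting on $L^2(\mathbb R)$. The TW is *diffusively stable* if the spectrum lies in the open left half-plane, except for a quadratic tangency at the origin produced by a simple translation eigenvalue. This implies nonlinear asymptotic stability against small, smooth, localized perturbations [8].

**Theorem 2.** *Assume (H1) and (H2). For large $\ell$, the spectrum of $\mathcal L$ in $\operatorname{Re}\lambda\ge-\theta$ is one closed curve $\{\lambda(e^{i\xi}):\xi\in\mathbb R\}$. Uniformly in $\xi$,*
$$
\begin{aligned}
\lambda(e^{i\xi})&=(e^{i\xi}-1)\big(\Lambda_\ell+O(e^{-(d+\theta)\ell})\big),\\
\operatorname{Re}\lambda(e^{i\xi})&=-(1-\cos\xi)\big(\Lambda_\ell+O(e^{-(d+\theta)\ell})\big),\\
d\gamma_\ell/d\ell&=\Lambda_\ell+O(e^{-(d+\theta)\ell}),
\end{aligned}\tag{16}
$$
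*where*
$$
\Lambda_\ell=\begin{cases}N^{-1}\mathcal K\,e^{-\delta\ell},&2\mu^2<1+2\zeta,\\ -(C+o(1))\,\ell\, e^{-\kappa_r\ell},&2\mu^2=1+2\zeta,\\ -(C+o(1))\,e^{-\kappa_r\ell},&2\mu^2>1+2\zeta.\end{cases}
$$
*All sufficiently long TWs $U_\ell$ are diffusively stable if $\mathcal K>0$, and spectrally unstable if $-\infty\le\mathcal K<0$.*

The proof occupies Sections 3.1–3.3.

### 3.1 Derivation of the eigenvalue problem

The map $V\mapsto\Pi^{-1}V(\cdot+\ell)$ acts on the solutions of $\mathcal LV=\lambda V$, and its cube is the monodromy. Hence $\lambda$ is in the spectrum precisely when
$$
\mathcal LV=\lambda V\ \text{ on }I,\qquad[V]_\rho=0\tag{17}
$$
has a nonzero solution with $|\rho|=1$. An unweighted energy estimate bounds the spectrum in $\operatorname{Re}\lambda\ge-1$, uniformly in $\ell$. By Lemma 2(b), only $|\lambda|<\lambda_0$ remains to be studied. We allow $\frac12\le|\rho|\le2$.

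Take the trial function $V_0=(p',q',\rho^{-1}r')$. Since $\mathcal LU'=0$,
$$
\mathcal LV_0=(\rho^{-1}-1)\big(-\beta pr',\ -\alpha qr',\ r(\alpha p'+\beta q')\big),\tag{18}
$$
$$
[V_0]_\rho=\big(0,\ (1-\rho)p',\ (\rho^{-1}-\rho)q'\big)(-\ell/2),\tag{19}
$$
with the corresponding jump in the derivative. We have $|p'|+|q'|=\tilde O(e^{-dz_-})$ and
$$
B^2\le\varepsilon,\qquad Be^{-dz_-}\le\varepsilon.\tag{20}
$$
So (18) and (19) are $\tilde O(\varepsilon)$ in the weighted norms. The last component of (19) is negligible.

Use Lemma 2(a) to solve $(\mathcal L-\lambda)V+\tau E=0$, $[V]_\rho=0$, with $V=V_0+W$ and $W_p(0)=0$. The equation for $W$ is
$$
(\mathcal L-\lambda)W+(\tau-\lambda)E=\lambda(V_0-E)-\mathcal LV_0 .
$$
Hence $\|W\|_2+|\tau-\lambda|=\tilde O(\varepsilon)+O(|\lambda|e^{-\theta\ell})$.

By Lemma 2(a), every eigenfunction has $V_p(0)\ne0$. The eigenvalues are therefore exactly the zeros of the analytic function $\tau(\lambda,\rho)$. Rouché's theorem gives a single zero $\lambda(\rho)$. It is analytic in $\rho$, real for real $\rho$, and satisfies $\lambda(1)=0$. At this zero,
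$$
|\lambda|+\|W\|_2=\tilde O(\varepsilon).\tag{21}
$$

Suppose that $\mathcal LV=sU'$ and $[V]_1=0$. Subtract a multiple of $U'$ to achieve $V_p(0)=0$. Since $\|U'-E\|_0\to0$, Lemma 2(a) gives $s=0$. Thus the translation eigenvalue is algebraically simple.

Now differentiate (3) in $\ell$, and differentiate (17) in $\rho$ at $\rho=1$. The sum $\partial_\ell U+\partial_\rho V$ has no jump, and $\mathcal L$ maps it to $(\lambda'(1)-d\gamma_\ell/d\ell)U'$. Therefore
$$
d\gamma_\ell/d\ell=\lambda'(1).\tag{22}
$$

### 3.2 An approximate adjoint eigenfunction

Put $Y^*(z)=\chi(-z)\psi_q(z+\ell)$ and
$$
\Phi=\big(\psi_p+\rho Y^*,\ \ \psi_q,\ \ \rho\,e^{\nu\ell+\gamma z}R\big).
$$
We measure adjoint quantities in the dual norm $\max_i\sup_I\omega_i|\Phi_i|$, in which $\Phi$ is bounded. Moreover,
$$
Y^*=\tilde O(e^{-d(\ell-z_-)}),\qquad\omega_r\Phi_r=O(B),\qquad A:=|p\Phi_p|+|q\Phi_q|=\tilde O(e^{-dz_+-\gamma z_-}+\varepsilon).
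$$
The last bound gives
$$
A\omega_r=\tilde O(\varepsilon e^{-\nu\ell/2}),\qquad A|r_0'|=\tilde O(\varepsilon e^{-\mu\ell/2}).\tag{23}
$$

We claim that $\mathcal L^*\Phi$ is negligible. By (15), we may replace $(U,\gamma_\ell)$ by $(U_0,\gamma)$. The three components are then
$$
\begin{aligned}
p:&\quad \rho\,(D^*+1-2P-\alpha Q)Y^*-\alpha r_0\Phi_r-(\alpha Y+\beta r_0)\Phi_p-\beta Y\psi_q,\\
q:&\quad -(2Y+\alpha r_0)\psi_q-\alpha\rho PY^*-\beta r_0\Phi_r,\\
r:&\quad -(2r_0+\beta Y)\Phi_r-\beta P\Phi_p-\alpha(Q+Y)\Phi_q .
\end{aligned}
$$
After multiplication by the weights, (14) and (23) cover every term except the first two in the first line. In the second line, the factor $\omega_q=e^{-\nu z_-}$ supplies the decay needed for $PY^*$ and $r_0\Phi_r$.

The two remaining terms are $\tilde O(\varepsilon^2)$ for $z\ge-1$. For $z\le-1$,
$$
(D^*-1)Y^*=\alpha e^{-\delta(\ell+z)}+\tilde O(e^{-\mu\ell/2}),\qquad r_0\Phi_r=\rho e^{-\delta(\ell+z)}\big(1+\tilde O(e^{dz})\big),
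$$
and $2-2P-\alpha Q=\tilde O(e^{dz})$. The leading terms cancel, and (14) covers the rest. This proves the claim.

The adjoint boundary condition is $[\Phi]_{1/\rho}=0$. By (10) and (11), the components of this jump have dual sizes
$$
\tilde O(\varepsilon e^{-\delta\ell/4}),\qquad O(e^{-\gamma\ell/2}),\qquad O(e^{-(\kappa_c-\nu)\ell/2}+e^{-\gamma\ell/2}).
$$
We remove the jump by a negligible correction supported near $\ell/2$. Then $\mathcal L^*\Phi$ is still negligible.

### 3.3 Geometry of the essential spectrum

Write $\{\Phi,V\}=\Phi\cdot V'-\Phi'\cdot V+\gamma_\ell\,\Phi\cdot V$. Green's identity, applied to $W=V-V_0$, gives
$$
\lambda\int_I\Phi\cdot V=\int_I\Phi\cdot\mathcal LV_0-\{\Phi(\ell/2),[V_0]_\rho\}+\int_IW\cdot\mathcal L^*\Phi.\tag{24}
$$
The integral on the left is $-N+O(e^{-\theta\ell})$. We evaluate the right side up to errors $O(\varepsilon^2e^{-\theta\ell})$.

- The last integral is such an error, by (21). So is the effect of the boundary correction to $\Phi$.
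- The first two components of (18) contribute at most $C\int_IA|r'|$. This is such an error, by (15) and (23).
- In the third component of (18), estimates (15) and (20) allow us to replace $U$ by $U_0$. We may also drop $Y'$, because $B^2\le\varepsilon^2$ on its support.
- In the boundary term only the $q$-component matters, and there we may replace $p$ by $P$.

It follows that
$$
\lambda(\rho)=(\rho-1)\,\frac{e^{-\delta\ell}\mathcal K_\ell-J_\ell}{N}+O(\varepsilon^2e^{-\theta\ell}).\tag{25}
$$
Here $\mathcal K_\ell$ is the integral (2) restricted to $I$, and
$$
J_\ell=\psi_q(\tfrac\ell2)\,(P''+\gamma P')(-\tfrac\ell2)-\psi_q'(\tfrac\ell2)\,P'(-\tfrac\ell2).
$$

If $\delta<\kappa_r$, then $\mathcal K_\ell=\mathcal K+O(e^{-\theta\ell})$. Also $J_\ell=\tilde O(e^{-(\delta+\kappa)\ell/2})$, which belongs to the error.

If $\delta\ge\kappa_r$, then $\kappa_r<\kappa_c$, and
$$
J_\ell\sim(\gamma+2\kappa_r)\,\psi_q(\tfrac\ell2)\,P'(-\tfrac\ell2)>0.
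$$
For $\delta>\kappa_r$, this is asymptotic to $Ce^{-\kappa_r\ell}$ and dominates $e^{-\delta\ell}\mathcal K_\ell=O(e^{-(\delta+\kappa_r)\ell/2})$. For $\delta=\kappa_r$, we have $J_\ell\sim C\ell e^{-\kappa_r\ell}$ and $\mathcal K_\ell\sim-C\ell$, so the two contributions have the same sign. This gives the three forms of $\Lambda_\ell$.

The error in (25) is analytic in the annulus and vanishes at $\rho=1$. It therefore equals $(\rho-1)f(\rho)$, where $f$ and $f'$ are $O(\varepsilon^2e^{-\theta\ell})$ near the unit circle. This proves the first line of (16) and, by (22), the third.

Since $f$ is real at $\rho=\pm1$, we have $|\operatorname{Im}f(e^{i\xi})|\le C\varepsilon^2e^{-\theta\ell}|\sin\xi|$. The second line of (16) follows from $\sin^2\xi\le2(1-\cos\xi)$. Together with the simplicity of the translation eigenvalue, this proves Theorem 2. ∎

### 3.4 Changes in stability: the Eckhaus and fold curves

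The fold condition is $d\gamma_\ell/d\ell=0$. The Eckhaus condition is $\partial_\xi^2\operatorname{Re}\lambda(e^{i\xi})=0$ at $\xi=0$.

**Corollary.** *Consider a compact arc of parameters on which (H1), (H2) and $\delta<\kappa_r$ hold. For large $\ell$, folds and changes of stability of $U_\ell$ occur only where $|\mathcal K|\le Ce^{-\theta\ell}$. If $\mathcal K$ has opposite signs at the ends of the arc, then both conditions are met on the arc for every large $\ell$.*

*Proof.* The pushed front depends continuously on the parameters, by compactness, uniqueness and the continuity of $\gamma_*$. Its tails lie on unstable and strong stable manifolds, so the tail estimates are locally uniform. The proof of Lemma 2 allows convergent sequences of parameters. Hence (16) is uniform on the arc, and the claims follow from it and the intermediate value theorem. ∎

Thus, as $\ell\to\infty$, both curves approach the orbit flip at the sign changes of $\mathcal K$.

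When $\mathcal K<0$, the maximal growth rate is $(2+o(1))|\Lambda_\ell|$. This describes the belts of instability of [7] near the orbit flip. On a ring of $n$ wavelengths, $\rho$ ranges over the $3n$-th roots of unity, so there are exactly $3n-1$ unstable eigenvalues. In particular, a single wavelength is already unstable.

## 4 The Busse balloon for different values of $\sigma$

**Theorem 3.**

*(a) If the front is pushed and $\sigma^2\le2\zeta(1-\sigma-\zeta)$, then (H2) holds and $\mathcal K>0$. In particular, stable TWs of every sufficiently large wavelength exist whenever*
$$
0<\zeta\le\tfrac1{10},\qquad 3\zeta\le\sigma\le\sqrt{\zeta(2-\zeta)}-\zeta .
$$

*(b) Fix $\epsilon_0>0$ and let $\sigma$ be sufficiently small. The front is pushed for $\zeta<\frac\sigma2(1-3\sigma)$, and is not pushed for $\zeta\ge\frac\sigma2$. Whenever it is pushed, (H2) holds, and*
$$
\mathcal K<0\ \text{ if }\ \zeta\le\big(\tfrac{13}{45}-\epsilon_0\big)\sigma^2,\qquad \mathcal K>0\ \text{ if }\ \zeta\ge\big(\tfrac{13}{45}+\epsilon_0\big)\sigma^2 .
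$$

*(c) For each $\sigma\ge3.2$ and all sufficiently small $\zeta$, (H1) and (H2) hold and $\mathcal K=-\infty$.*

The proof uses the logarithmic derivatives $u=-P'/P$ and $v=Q'/Q$. They satisfy
$$
u'=u^2-\gamma u+m+\zeta Q,\qquad v'=(\kappa_c-v)(\kappa_c+v+\gamma)-m-(\sigma+\zeta)(1-P).\tag{26}
$$
Since $u$ cannot blow up and $v(-\infty)=\kappa_c$, we have $0<u<\gamma$ and $0<v<\kappa_c$.

### 4.1 An explicit stable region: proof of (a)

Suppose that $\sigma+\zeta<1$. Put $k_*=\alpha/(1-\sigma-\zeta)>1$ and $h=k_*Q-(1-P)$. Then (4) gives
$$
Dh-(k_*Q+P)h=-k_*(k_*-1)Q^2.\tag{27}
$$
Since $h(\pm\infty)\ge0$, it follows that $h>0$. Moreover,
$$
\zeta-G=\alpha h-\Big(\frac{\sigma^2}{1-\sigma-\zeta}-2\zeta\Big)Q.\tag{28}
$$

Under the hypothesis of (a), this gives $G<\zeta<\eta^2$, which implies (H2). Lemma 1 gives $2\mu^2<\sigma<1$, so $\mathcal K$ is finite. It is positive by (12).

In the displayed region, the front is pushed by Lemma 1(b) with $k=9\zeta/4$. ∎

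### 4.2 The point $c_1$ for small $\sigma$: proof of (b)

Lemma 1, with $k=\sigma(1-2\sigma)$, gives the statements on when the front is pushed. Put $t=\zeta/\sigma^2$ and $s_0=\sqrt{\sigma/2}$. Part (a) covers $t\ge1$, so let $0<t\le1$. All estimates below are uniform in $t$.

Lemma 1 gives $\sigma(1-3\sigma)<2\mu^2<\sigma$. Hence $\mu$, $\gamma$, $\delta$ and $\kappa_c$ all equal $s_0(1+O(\sigma))$, and
$$
\gamma=s_0+\zeta/s_0+\gamma_1,\qquad\gamma_1=O(\sigma^{3/2}).
$$
By (28), $G\le O(\sigma^2)<\eta^2$, so (H2) holds.

*Step 1: the total density.* From $h>0$ we obtain $m=O(\sigma Q)$. The bounds on $u$ and $v$ give $D(PQ)=O(\sigma)PQ$ and $D(Q^2)=O(\sigma)Q^2$. Comparison in (5) and (27) then yields
$$
m=\sigma PQ\,(1+O(\sigma)),\qquad h=\sigma Q^2(1+O(\sigma)).\tag{29}
$$
Both $m-\sigma PQ$ and $D(m-\sigma PQ)$ are $O(\sigma^2)$. Therefore $m'=\sigma(PQ)'+O(\sigma^2)$.

*Step 2: the speed.* Put $n=P+Q$, $\varphi=P/n$ and $S=u+v$. Translate the front so that $\varphi(0)=\frac12$, keeping the normalization (11). This only multiplies $\mathcal K$ by a positive factor. From (26),
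$$
\varphi'=-S\varphi(1-\varphi),\qquad S'=(1-2\varphi)S^2-\gamma S-2Sn'/n+n(\zeta+\sigma\varphi).
$$
By Step 1, the deviation $s=S-s_0$ satisfies
$$
s'=\big[(S+s_0)(1-2\varphi)-\gamma\big]s-\gamma_1s_0-\sigma\varphi(1-\varphi)\big(2S^2(1-2\varphi)+\sigma\varphi\big)+O(\sigma^{5/2}).\tag{30}
$$

The terms after the first are $O(\sigma^2)$. For $z\le0$ the square bracket is at most $-\gamma$, so $s=O(\sigma^{3/2})$ there. Gronwall's inequality extends this bound to bounded intervals of $Z=s_0z$, and hence to $\varphi\ge\frac18$.

For $\varphi\le\frac18$ and $|s|\le s_0/8$, the bracket is at least $s_0/4$. If $|s|$ reached a large multiple of $\sigma^{3/2}$ in this range of $\varphi$, it could not return to its limit $\mu-s_0=O(\sigma^{3/2})$. Thus $s=O(\sigma^{3/2})$ everywhere, and $\varphi\to\varphi_0=(1+e^Z)^{-1}$ as $\sigma\to0$.

With $\varphi$ as the independent variable, (30) becomes
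$$
s_0\frac{d}{d\varphi}\big[\varphi(1-\varphi)^3s\big]=(1-\varphi)^2\big[\gamma_1s_0+\sigma^2\varphi(1-\varphi)^2\big]+O(\sigma^{5/2}).
$$
Integration over $(0,1)$ gives $\gamma_1s_0=-\sigma^2/10+O(\sigma^{5/2})$.

The quadratics that define the rates give $\mu-s_0\sim\gamma_1$, $\kappa_c-s_0\sim-\gamma_1/3$ and $\nu\sim\zeta/s_0$. Consequently,
$$
s_0(\kappa_c-\delta)=\sigma^2\big(\tfrac2{15}+t+o(1)\big).\tag{31}
$$

*Step 3: the integral.* Equation (26) gives $0<\kappa_c-v\le Cs_0Q$. Hence $Qe^{-\kappa_cz}\to\varphi_0$, uniformly for $z\le0$.

In the variable $Z$, the coefficients of $TR=0$ converge uniformly to those of
$$
R_{ZZ}+R_Z=2(1-\varphi_0)^2R.
$$
They also approach their limits at $\pm\infty$ at uniform exponential rates. The solution of the limiting equation that decays at $+\infty$ is $e^{-Z}\varphi_0$. Therefore $Re^{\mu z}\to\varphi_0$ uniformly.

Using (29), and $\kappa_c-\delta=o(s_0)$, we obtain
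$$
\int_{\mathbb R} e^{\nu z}\alpha hR\,dz\sim\frac\sigma{s_0}\int_{\mathbb R}\varphi_0^2(1-\varphi_0)\,dZ=s_0,\qquad \int_{\mathbb R} e^{\nu z}QR\,dz\sim\frac1{\kappa_c-\delta}.
$$
Substituting (28) and (31) into (12) gives
$$
\frac{\mathcal K}{\delta^2}=1-\frac{1-2t}{\frac2{15}+t}+o(1)=\frac{45t-13}{15t+2}+o(1).
$$
This proves (b). ∎

### 4.3 Instability for larger $\sigma$: proof of (c)

Put $\gamma_0=\sqrt{0.51}$ and $\varphi=(1+e^{\gamma_0z})^{-1}$, and consider
$$
(p_1,q_1)=\big(0.98\varphi,\ (1-\varphi)^2+0.02\varphi^2\big).
$$
At speed $\gamma_0$, the first left side of (4) equals $\zeta p_1q_1\ge0$. Since $\beta\ge4.2$, the second is at most $\varphi(1-\varphi)^2(2.0604\varphi-2.116)<0$.

Suppose that $\gamma_*<\gamma_0$. Since $u<\gamma_*$ and $\sup(1-q_1)<1$, a translate of the front satisfies $P\ge1-q_1\ge p_1$. It then also satisfies $Q\le q_1$. The parabolic comparison principle preserves this order, which is impossible because the front is slower. So $\gamma_*^2\ge0.51$.

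For $\zeta\le1/400$, this gives (H1) and $\delta^2\ge\frac12$. Hence $\delta^2+\gamma\delta\ge1$, that is, $\delta\ge\kappa_r$.

It remains to prove (H2). We first show that $Q\ge y^\beta$, where $y=1-P$. The ratio $Q/y^\beta$ tends to $1$ at $+\infty$. It tends to $\infty$ at $-\infty$, because $\beta\kappa>\kappa_c$. At a minimum below $1$ we would have
$$
\frac{DQ}{Q}\ge\frac{D(y^\beta)}{y^\beta}>\beta P(1-y^{\beta-1})\ge\beta P-1+y^\beta>\frac{DQ}{Q},
$$
which is impossible.

Suppose that $T$ has an eigenvalue $\ge0$, with eigenfunction $e^{-\eta z}w$ and $\int w^2=1$. Then $\int(G-\eta^2)w^2\ge\int w'^2$. Since $G\le\zeta+y$, we obtain $\int yw^2\ge\delta^2/4\ge\frac18$.

On the other hand, $P$ is a positive solution of its own equation, so
$$
\int w'^2\ge\int(1-P-\alpha Q-\eta^2)w^2.
$$
Combining the two quadratic-form inequalities gives $\sigma\int Qw^2\le\zeta$. By Jensen's inequality, $\sigma8^{-\beta}\le\zeta$. This fails for small $\zeta$, so (H2) holds. ∎

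## 5 Conclusions and discussion

We have proved that, near the orbit flip, arbitrarily long TWs made up of three unstable fronts can be nonlinearly stable. Their critical spectrum is asymptotically the circle $\Lambda_\ell(e^{i\xi}-1)$, and the rest of the spectrum stays uniformly to its left.

The same quantity $\Lambda_\ell$ gives the slope of the wavespeed as a function of $\ell$. This explains why the Eckhaus and fold curves computed in [7] share an end point on the orbit flip. That point is fixed by the global condition $\mathcal K=0$. For small $\sigma$ it lies at $\zeta\sim13\sigma^2/45$, whereas the orbit flip extends to $\zeta\sim\sigma/2$. Almost the whole orbit-flip curve then borders the stable region.

Several cases are not covered. We have not treated the Belyakov–Devaney and resonance branches, or the parameters at which (H2) fails or $\mathcal K=0$. At the value $\sigma=3.2$ used in [7], we proved instability for small $\zeta$. Confirming the short stable segment of the orbit flip seen there would require checking (H2) and the sign of (2) along that segment.
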